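\documentclass[prd,aps,onecolumn,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\pinf}{p_\infty}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cG}{{\mathcal G}}

\begin{document}

\title{Time-asymmetric recoil and conservativelike radiative impulse\\ in gravitational two-body scattering to all post-Minkowskian orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, to all orders in $G$, the time-asymmetric component $P_x^{\rm rad}$ of the linear momentum radiated in the scattering of two nonspinning masses. The result holds through the fractional third post-Newtonian (3PN) order for any mass ratio, and through the fractional 3.5PN order (absolute 7PN) at leading order in the mass ratio. The half-integer orders are obtained in closed form, in terms of the geodesic scattering angle. The 3PN term is an explicit series that converges for every hyperbolic orbit. We also solve the mass-polynomiality constraints on the individual impulses at all post-Minkowskian orders. Given the conservative angle and the radiative losses, they leave exactly $[(n-3)/2]$ functions of the Lorentz factor free at order $G^n$, and hence only one at order $G^6$.
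\end{abstract}

\maketitle

\section{Introduction}

The recoil of a scattering binary has two components in the center-of-mass frame. The one along the direction ${\bf e}_x$ of closest approach, $P_x^{\rm rad}$, vanishes for time-symmetric emission, and so isolates the time asymmetry of the radiation. Bini, Damour and Geralico \cite{BDG22} computed the radiated 4-momentum to fractional 3PN accuracy, building on Refs.~\cite{BDG21,BG22}. They showed that $P_x^{\rm rad}$ fixes the conservativelike radiative part of the impulses at order $G^4$, and fixes it up to one function at order $G^5$.

The state of the art for $P_x^{\rm rad}$ is as follows. Its exact velocity dependence is known at orders $G^4$ \cite{Dlapa22} and $G^5$ \cite{Driesse24}, and the 5PM impulse has recently been completed \cite{Bern26}. Beyond $G^5$, the best result known to us remains that of Ref.~\cite{BDG22}, which stops at the fractional 3PN order and whose tail terms are truncated at $G^7$. Extreme-mass-ratio waveforms are available at high, but finite, order in $G$ \cite{Geralico26,Maggio26}. We are not aware that the recoil has been extracted from them. The consequences of mass polynomiality \cite{Damour19} for the radiative impulse have been worked out through $G^5$ \cite{BDG22,BD25}.

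The aims of this paper are:
\begin{enumerate}
\item to remove the truncation in $G$ from the 3PN-accurate $P_x^{\rm rad}$, for any mass ratio;
\item to compute the next, fractional 3.5PN, order of $P_x^{\rm rad}$ to all orders in $G$, at leading order in the mass ratio;
\item to extend the determination of the conservativelike radiative impulse to every order in $G$.
\end{enumerate}

We use the fact that $P_x^{\rm rad}$ depends on tails only through phase differences between multipoles, so that its leading part is a local integral. The role of these phases at order $G^4$ was analyzed in Ref.~\cite{Heissenberg25}, and related local tail integrals along the Newtonian hyperbola are evaluated in Ref.~\cite{LocalTails}. Our reduction of the local integral is a vector analog of the isotropic form of the energy and angular momentum fluxes \cite{Isotropic}.

\section{Framework}

We use the notation of Ref.~\cite{BDG22}: $M=m_1+m_2$, $\nu=m_1m_2/M^2$, $\g$ is the incoming Lorentz factor, $\pinf=\sqrt{\g^2-1}$ and $j=J/(Gm_1m_2)$. We set $c=1$ and, until Sec.~\ref{sec:imp}, $G=M=1$. We also define
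\begin{equation}
\Delta=\frac{m_2-m_1}{M},\quad \eps=\pinf^2,\quad y=\pinf j,\quad z=y^2,\quad e=\sqrt{1+z},\quad A=\arccos(-1/e).
\end{equation}
PN orders are counted relative to the leading momentum flux.

In terms of the radiative multipole moments, the flux is \cite{Blanchet}
\begin{equation}
\frac{dP_i^{\rm rad}}{dt}=\sum_{l\ge2}\left[a_lU^{(1)}_{iL}U^{(1)}_L+b_lV^{(1)}_{iL}V^{(1)}_L+c_l\,\epsilon_{iab}U^{(1)}_{aL-1}V^{(1)}_{bL-1}\right],
\end{equation}
with $a_{2,3,4}=\frac2{63},\frac1{1134},\frac1{59400}$, $b_{2,3}=\frac4{63},\frac2{945}$ and $c_{2,3,4}=\frac{16}{45},\frac1{126},\frac2{14175}$. Let $\cM$ be the ADM mass. Tails multiply the Fourier transform of the source moment $I_L^{(l)}$, for $\omega>0$, by \cite{Blanchet,PS,DIN}
\begin{equation}\label{phase}
\left[1+\pi\cM\omega+O(\cM^2\omega^2)\right]e^{i\delta_l},\qquad
\delta_l=2\cM\omega\left[\ln(2\omega\tau_0)+\gamma_E-\kappa_l\right]+\pi\beta_l\cM^2\omega^2+\cdots,
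\end{equation}
where the bracket is real. For the current moments $J_L$, $\kappa_l$ is replaced by $\pi_l$. The constants are
\begin{equation}
\kappa_{2,3,4,5}=\tfrac{11}{12},\tfrac{97}{60},\tfrac{59}{30},\tfrac{232}{105},\qquad
\pi_{2,3,4}=\tfrac76,\tfrac53,\tfrac{119}{60},\qquad
\beta_2=\tfrac{107}{105},\qquad \beta_3=\tfrac{13}{21},
\end{equation}
with the same $\beta_2$ for both parities.

The conservative orbit is invariant under $(t,\phi)\to(-t,-\phi)$, so the Fourier amplitudes of its azimuthal modes are real. Each pair of multipoles therefore contributes to $P_x^{\rm rad}$ in proportion to the sine of its phase difference, in which the logarithm cancels. At first order in $\cM$ this difference is a relative time shift, and gives the local integral
\begin{eqnarray}\label{loc}
P_x^{\rm loc}&=&-2\cM\sum_{l}\int dt\,\Big[a_l(\kappa_{l+1}-\kappa_l)I^{(l+2)}_{xL}I^{(l+2)}_L+b_l(\pi_{l+1}-\pi_l)J^{(l+2)}_{xL}J^{(l+2)}_L\nonumber\\
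&&\qquad\qquad\qquad+\,c_l(\pi_l-\kappa_l)\,\epsilon_{xab}I^{(l+2)}_{aL-1}J^{(l+1)}_{bL-1}\Big].
\end{eqnarray}
It contributes at the 1.5PN, 2.5PN, 3.5PN, \dots\ orders. The terms of second order in $\cM$ start at 3PN, with a contribution $P_x^{\rm 3PN}$, and next appear at 4PN.

Through 3PN there are only two other contributions, both of order 2.5PN and $\propto\nu^3$ \cite{BDG22}. They come from the radiation-reacted orbit and from the nonlinear instantaneous terms in $U_L$ and $V_L$. Both are already given exactly in $e$ in Secs.~IV and V of Ref.~\cite{BDG22}, and we call their sum $P_x^{\rm nl}$. Such terms are subleading in the mass ratio at every PN order. Hence
\begin{equation}\label{total}
P_x^{\rm rad}=P_x^{\rm loc}+P_x^{\rm 3PN}+P_x^{\rm nl}+O(\nu^3\ \hbox{at 3.5PN})+O(\hbox{4PN}).
\end{equation}

For planar motion, let $I_{lm}$ and $J_{lm}$ be the azimuthal modes of the moments. We normalize them so that $I_{lm}=r^le^{im\phi}$ and $J_{lm}=jr^{l-1}e^{im\phi}$ at Newtonian order. With $\cD=-i\,d/dt$, define
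\begin{equation}
[X,Y]={\rm Re}\int dt\,(\cD^aX)(\cD^bY)^*,
\end{equation}
where $a$ and $b$ are the derivative orders in Eq.~\eqref{loc}. Appendix \ref{app} turns Eq.~\eqref{loc} into $P_x^{\rm loc}=-\cM\Delta\nu^2(T_1+\dots+T_8+\cdots)$, with
\begin{align}\label{T}
T_1&=\tfrac1{450}\big(5[I_{33},I_{22}]+2[I_{31},I_{20}]+[I_{22},I_{31}]\big),\nonumber\\
T_2&=\tfrac2{45}\big([I_{22},J_{21}]-[J_{21},I_{20}]\big),\nonumber\\
T_3&=\tfrac1{453600}\big(35[I_{44},I_{33}]+15[I_{42},I_{31}]+9[I_{31},I_{40}]+5[I_{33},I_{42}]\big),\nonumber\\
T_4&=\tfrac1{75600}\big(5[I_{33},J_{32}]+6[I_{31},J_{30}]-5[J_{32},I_{31}]\big),\nonumber\\
T_5&=\tfrac2{945}\big(5[J_{32},J_{21}]+3[J_{21},J_{30}]\big),\nonumber\\
T_6&=\tfrac{17}{2095632000}\big(63[I_{55},I_{44}]+28[I_{53},I_{42}]+18[I_{51},I_{40}]+12[I_{42},I_{51}]+7[I_{44},I_{53}]\big),\nonumber\\
T_7&=\tfrac1{47628000}\big(7[I_{44},J_{43}]+9[I_{42},J_{41}]-9[J_{41},I_{40}]-7[J_{43},I_{42}]\big),\nonumber\\
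T_8&=\tfrac{19}{1587600}\big(7[J_{43},J_{32}]+6[J_{41},J_{30}]+3[J_{32},J_{41}]\big).
\end{align}
The terms $T_{1,2}$ start at 1.5PN, $T_{3,4,5}$ at 2.5PN, and $T_{6,7,8}$ at 3.5PN.

\section{Reduction of the local contribution to a central force}\label{sec:red}

Consider the Schwarzschild geodesic with parameters $(\g,j)$, proper time $\tau$ and periastron at $\phi=0$. Put $u=1/r$, $f=1-2u$, $w=ju$ and $p=dr/d\tau$. Then
\begin{equation}
p^2=\eps+2u-w^2+2uw^2,\qquad \frac{dp}{d\tau}=u(w^2-u-3uw^2),\qquad \frac{d\phi}{d\tau}=uw,\qquad \frac{dt}{d\tau}=\frac\g f .
\end{equation}
If $R$ and $I$ are functions of $u$ at fixed $\eps$ and $j$, and a prime denotes $d/du$, it follows that
\begin{equation}\label{D}
\cD\big[e^{im\phi}(R+ipI)\big]=\frac{fu^2}{\g}\,e^{im\phi}\Big[mjR-p^2I'-\tfrac12(p^2)'I+ip\,(R'+mjI)\Big].
\end{equation}

In uniform motion a moment of order $l$ is a polynomial of degree at most $l$ in $t$. Each factor in Eq.~\eqref{loc} thus carries at least one power of $G$. By dimensional analysis and reflection symmetry, the $(n+\frac32)$PN part of Eq.~\eqref{loc} has the form
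\begin{equation}\label{form}
{\rm Re}\int d\tau\,u^5e^{i\phi}\,(R_n+ipw\,I_n),
\end{equation}
where $R_n$ and $I_n$ are real homogeneous polynomials in $(\eps,u,w^2)$, of degrees $n+2$ and $n+1$.

Define $N_s=\int u^s\cos\phi\,d\tau$. For $s\ge2$, the $\tau$ derivatives of $iwu^{s-1}e^{i\phi}$ and of $pu^{s-1}e^{i\phi}$ integrate to zero. This gives
\begin{align}
{\rm Re}\int ipw\,u^se^{i\phi}d\tau&=-\frac{j^2}{s}N_{s+2},\label{id1}\\
j^2N_{s+2}&=\frac{s}{s+1}\,\eps N_s+\frac{s(2s-1)}{s^2-1}N_{s+1}+\frac{s(2s+1)}{s^2-1}\,j^2N_{s+3}.\label{id2}
\end{align}
The first identity eliminates $I_n$. The second trades one factor $w^2$ for $\eps$ and $u$, up to its last term, which is of the next PN order. Neither lowers the power of $u$ below five. Repeated use of them yields
\begin{equation}\label{normal}
P_x^{\rm loc}=-\Delta\nu^2\int d\tau\,u^5\cos\phi\,\big[\cF_0+\cF_1+\cF_2+\cdots\big],
\end{equation}
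where $\cF_n(\eps,u)$ is a homogeneous polynomial of degree $n+2$. The local recoil is thus the impulse of a central force, specified by $n+3$ numbers at each PN order.

All the $N_s$ can be expressed through the geodesic scattering angle $\chi_S$. The integral $N_2$ is immediate. To get $N_4$, multiply $d^2u/d\phi^2+u=j^{-2}+3u^2$ by $\cos\phi$ and integrate, using $du/d\phi=\mp\pinf/j$ at $\phi=\pm\frac12(\pi+\chi_S)$. One finds
\begin{equation}\label{seeds}
N_2=\frac2j\cos\frac{\chi_S}2,\qquad N_4=\frac{2e}{3j^3}\sin\Big(\frac{\pi+\chi_S}2-A\Big).
\end{equation}
Equation \eqref{id2} with $s=2$ then gives $N_3$, and with $s\ge3$ it gives $N_5,N_6,\dots$, in finitely many steps at each PN order. The angle itself is elementary at each order, by the finite-part expansion of Ref.~\cite{DS}:
\begin{equation}\label{chi}
\frac{\pi+\chi_S}{2}=\sum_{k\ge0}\frac{2^k}{k!\,j^{2k}}\frac{\partial^k}{\partial z^k}\int_0^A(1+e\cos V)^{3k}dV .
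\end{equation}

\section{1.5PN contribution to the time-asymmetric recoil}

At Newtonian order Eq.~\eqref{D} gives
\begin{align}
\cD^4I_{22}&=u^3e^{2i\phi}(4\eps+10u+10w^2+20ipw),& \cD^4I_{20}&=u^3(4\eps+10u-6w^2),\nonumber\\
\cD^4I_{33}&=u^2e^{3i\phi}(-6\eps+75w^2-30ipw),& \cD^4I_{31}&=u^2e^{i\phi}(-6\eps-5w^2-10ipw),\nonumber\\
\cD^3J_{21}&=u^2we^{i\phi}(w+2ip).
\end{align}
Therefore
\begin{equation}
T_1+T_2=\frac8{75}{\rm Re}\!\int\! d\tau\,u^5e^{i\phi}\Big[-4\eps^2-10\eps u-(26\eps+25u)w^2+135w^4-10ipw(\eps+5u+18w^2)\Big].
\end{equation}
Equations \eqref{id1} and \eqref{id2} reduce this to
\begin{equation}\label{F0}
\cF_0=\frac{497}{50}\eps^2+\frac{5831}{120}\eps u+\frac{869}{15}u^2 .
\end{equation}
At this order $N_s=j^{3-2s}C_{s-2}$, with $C_n=\int_{-A}^A(1+e\cos\phi)^n\cos\phi\,d\phi$. Hence
\begin{eqnarray}\label{LO}
P_x^{\rm 1.5PN}&=&-\frac{\Delta\nu^2}{j^{11}}\Big[eA\Big(\frac{6083}8+\frac{101647}{120}z+\frac{26311}{120}z^2+\frac{1491}{200}z^3\Big)\nonumber\\
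&&\qquad\quad+\frac ye\Big(\frac{6083}8+\frac{54159}{40}z+\frac{245729}{360}z^2+\frac{30289}{360}z^3\Big)\Big].
\end{eqnarray}
The large-$j$ expansion of the bracket begins with $\frac{1491\pi}{400}y^7+\frac{20608}{225}y^6+\frac{267583\pi}{2400}y^5+\frac{64576}{75}y^4$. These are the four coefficients of Ref.~\cite{BDG22}. Equation \eqref{LO} also covers $y<1$, where that expansion diverges, down to parabolic motion.

\section{2.5PN and 3.5PN contributions at leading order in the mass ratio}

\subsection{Multipole moments}

For $m_1\ll m_2$, the outgoing amplitude of each mode is proportional to $\int T^{\mu\nu}h_{\mu\nu}$, where $h_{\mu\nu}$ is the regular homogeneous perturbation of the black hole. The proportionality factor is fixed by the Newtonian limit and by Eq.~\eqref{phase} \cite{PS}. Horizon absorption enters far beyond our accuracy.

In the Regge-Wheeler gauge, write the even-parity perturbation as $(h_{tt},h_{tr},h_{rr},h_{AB})=(fH,\,i\omega\cG,\,H/f,\,r^2K\Omega_{AB})\,e^{i\omega t}Y_{lm}$. Let $\psi$ be the odd-parity master function. The vacuum equations are \cite{RWZ}
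\begin{gather}
\partial_r(f\cG)=H+K,\qquad f\partial_r(H-K)+2u^2H=-\omega^2\cG,\qquad r\partial_rK+\frac{1-3u}{f}K-H=\frac{l(l+1)}{2r}\cG,\nonumber\\
f\partial_r(f\partial_r\psi)+\big[\omega^2-f\big(l(l+1)u^2-6u^3\big)\big]\psi=0 .
\end{gather}
In the static limit $H\propto P_l^2(r-1)$. With $x=\omega^2r^2$, the regular solutions, to the orders needed, are
\begin{align}
l=2:\quad&H=r^2\big(1-2u-\tfrac{11}{42}x-\tfrac{74}{63}ux+\tfrac{23}{1512}x^2\big),\quad K=r^2\big(1-\tfrac2{21}x\big),\nonumber\\
&\cG=r^3\big(\tfrac23+\tfrac u3-\tfrac x{14}\big),\quad \psi=r^3\big(1-\tfrac x{14}-\tfrac{13}{21}ux+\tfrac{x^2}{504}\big);\nonumber\\
l=3:\quad&H=r^3\big(1-3u+2u^2-\tfrac x6-\tfrac{ux}3+\tfrac{29}{3960}x^2\big),\quad K=r^3\big(1-2u-\tfrac x{15}\big),\nonumber\\
&\cG=r^4\big(\tfrac12-\tfrac23u-\tfrac7{180}x\big),\quad \psi=r^4\big(1-\tfrac53u-\tfrac x{18}\big);\nonumber\\
l=4:\quad&H=r^4\big(1-4u-\tfrac{13}{110}x\big),\quad K=r^4,\quad \cG=\tfrac25r^5 .
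\end{align}
Contracting with the particle's stress-energy tensor gives
\begin{align}
\hat I_{lm}(\omega)&=\frac1\g\int dt\,e^{i\omega t+im\phi}\big[(\g^2+p^2)H+2i\omega\g p\,\cG+fw^2K\big],\nonumber\\
\hat J_{lm}(\omega)&=\frac{j}{l+2}\int dt\,e^{i\omega t+im\phi}\Big[fu^2\partial_r(r\psi)+\frac{i\omega pu}{\g}\psi\Big].
\end{align}
An integration by parts replaces $i\omega$ by $-d/dt$. Equation \eqref{D} then yields the time-domain moments
\begin{align}\label{moments}
\g I_{2m}=r^2e^{im\phi}\Big\{&1+\tfrac1{42}\big[48\eps-60u+(24-11m^2)w^2+10impw\big]\nonumber\\
&+\tfrac1{1512}\big[72\eps^2-492\eps u+2538u^2+(72-108m^2)\eps w^2-(1302+412m^2)uw^2\nonumber\\
&\qquad+(23m^4-32m^2)w^4+impw\big(120\eps+1846u+(120-60m^2)w^2\big)\big]\Big\},\nonumber\\
\g I_{3m}=r^3e^{im\phi}\Big\{&1+\tfrac16\big[8\eps-13u+(3-m^2)w^2+2impw\big]\nonumber\\
&+\tfrac1{3960}\big[600\eps^2-3570\eps u+16500u^2+(324-444m^2)\eps w^2+(494m^2-11379)uw^2\nonumber\\
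&\qquad+(29m^4+118m^2-387)w^4+impw\big(720\eps+2870u+(396-156m^2)w^2\big)\big]\Big\},\nonumber\\
\g I_{4m}=r^4e^{im\phi}\Big\{&1+\tfrac1{110}\big[170\eps-310u+(40-13m^2)w^2+42impw\big]\Big\},\nonumber\\
J_{21}=jre^{i\phi}\Big\{&1+\tfrac1{28}\big[4\eps-50u-5w^2+5ipw\big]\nonumber\\
&+\tfrac1{252}\big[-24\eps^2+19\eps u+19u^2+30\eps w^2+13uw^2+ipw(37u-30\eps)\big]\Big\},\nonumber\\
J_{3m}=jr^2e^{im\phi}\Big\{&1+\tfrac1{90}\big[30\eps-250u-(20+7m^2)w^2+24impw\big]\Big\}.
\end{align}
The moments $I_{5m}$ and $J_{4m}$ are needed only at Newtonian order. On circular orbits, Eqs.~\eqref{moments} reproduce the test-mass amplitudes $\rho_{lm}$ of Ref.~\cite{DIN}.

\subsection{Reduction}

We insert Eqs.~\eqref{moments} in Eqs.~\eqref{T}, differentiate with Eq.~\eqref{D}, and use $dt=\g\,d\tau/f$. We then apply Eqs.~\eqref{id1} and \eqref{id2}, starting from the highest power of $w$ and carrying the last term of Eq.~\eqref{id2} over to the next order. Table \ref{tab} lists the partial results. Their exact sums are
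\begin{align}
\cF_1\big|_{\nu=0}&=-\frac{8919}{700}\eps^3-\frac{1117609}{8400}\eps^2u-\frac{8426123}{21000}\eps u^2-\frac{29739}{80}u^3,\label{F1}\\
\cF_2\big|_{\nu=0}&=\frac{4046561}{169344}\eps^4+\frac{1037153913}{6899200}\eps^3u+\frac{15695808427}{38808000}\eps^2u^2\nonumber\\
&\quad+\frac{119625140729}{224532000}\eps u^3+\frac{2094748193}{8731800}u^4 .\label{F2}
\end{align}

\begin{table}[h]
\caption{\label{tab}Contributions to the coefficient of $\eps^{n+2-k}u^k$ in $\cF_n$ at $\nu=0$, rounded to five decimals.}
\begin{ruledtabular}
\begin{tabular}{llrrrrr}
$n$&&$k=0$&$k=1$&$k=2$&$k=3$&$k=4$\\ \hline
1&$T_1+T_2$&$-20.23885$&$-190.42924$&$-544.24506$&$-488.54691$&\\
&$T_3+T_4$&7.12837&55.10733&138.51201&113.96065&\\
&$T_5$&0.36905&2.27321&4.48910&2.84877&\\ \hline
2&$T_1+T_2$&42.43881&383.22692&1427.24248&2435.09456&1520.44213\\
&$T_3+T_4$&$-23.17295$&$-286.61508$&$-1247.75576$&$-2308.35071$&$-1548.45796$\\
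&$T_5$&$-2.48216$&$-21.68046$&$-67.70994$&$-89.90030$&$-42.68090$\\
&$T_6$&6.53482&70.18861&275.46035&471.11407&297.36908\\
&$T_7$&0.05218&0.49891&1.75447&2.70536&1.54830\\
&$T_8$&0.52482&4.71068&15.45614&22.11249&11.67813
\end{tabular}
\end{ruledtabular}
\end{table}

No scattering data entered this calculation, so two independent checks are available.

First, expanding Eq.~\eqref{normal} with Eqs.~\eqref{F0} and \eqref{F1} reproduces all four $\nu$-independent 2.5PN coefficients of Ref.~\cite{BDG22}, from $G^4$ to $G^7$.

Second, $P_x^{\rm rad}$ at order $G^4$ can be read from the exact transverse impulse of Ref.~\cite{Dlapa22}. It is the part odd in $\pinf$ of the difference between the coefficients of $m_1^3m_2^2$ and $m_1^2m_2^3$. Expanding that expression one order beyond the published series gives
\begin{equation}
\pi\Big(-\frac{1491}{400}\pinf^3+\frac{26757}{5600}\pinf^5-8.960816\,\pinf^7+\cdots\Big).
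\end{equation}
Equation \eqref{F2} predicts $-\frac38\cdot\frac{4046561}{169344}=-8.960816$ for the last coefficient. All eight terms $T_1,\dots,T_8$ enter this comparison.

\section{2.5PN contribution for arbitrary mass ratio}

We first show that Eq.~\eqref{normal} holds through $\cF_1$ for any $\nu$. Let $r_h$ be the harmonic separation. The quasi-Keplerian parameters in Appendix D of Ref.~\cite{BDG22} give, at 1PN order,
\begin{equation}
r_h-\frac\nu2=\frac{(j^2-6)\left[1-(2-\frac\nu2)\eps\right]}{1+e_\phi\cos[\phi/(1+3/j^2)]},\qquad e_\phi^2-1=\eps(j^2-6)(1-4\eps).
\end{equation}
Thus $r_h-\frac\nu2=(1+\frac\nu2\eps)(r-1)$, where $r(\phi)$ is the geodesic of Sec.~\ref{sec:red} with the same $(\g,j)$. Conservation of angular momentum gives
\begin{equation}
r_h^2\frac{d\phi}{dt}=j\big[1-\tfrac12(1-3\nu)\eps-(4-2\nu)u\big].
\end{equation}
It follows that $1/r_h$, $\dot r_h$, $r_h\dot\phi$ and $dt/d\tau$ equal $u$, $p$, $w$ and $1$, each multiplied by one plus a linear form in $(\eps,u)$. The 1PN moments are polynomial in the position, the velocity and $1/r_h$. The integrand therefore keeps the form \eqref{form}, and the reduction applies unchanged.

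Since the $N_s$ do not depend on $\nu$, the only unknown is $\cF_1-\cF_1|_{\nu=0}=\nu\sum_{k=0}^3d_k\eps^{3-k}u^k$. It contributes $-\Delta\nu^3j^{-13}\sum_kd_kz^{3-k}C_{3+k}$ to the recoil. Section VIII of Ref.~\cite{BDG22} gives the first four terms of this sum:
\begin{equation}\label{match}
\sum_kd_kz^{3-k}C_{3+k}=-\frac{9529\pi}{67200}y^9+\frac{72512}{7875}y^8+\frac{1711123\pi}{57600}y^7+\frac{29244128}{70875}y^6+O(y^5).
\end{equation}
On the other hand,
\begin{align}
C_3&=\tfrac{3\pi}8y^3+4y^2+\tfrac{33\pi}{16}y+6+\cdots,& C_4&=\tfrac{16}{15}y^4+\tfrac{3\pi}2y^3+\tfrac{152}{15}y^2+\cdots,\nonumber\\
C_5&=\tfrac{5\pi}{16}y^5+\tfrac{16}3y^4+\cdots,& C_6&=\tfrac{32}{35}y^6+\cdots.
\end{align}
The system \eqref{match} is triangular, and its unique solution is
\begin{equation}\label{F1nu}
\cF_1=\cF_1\big|_{\nu=0}+\nu\Big(-\frac{9529}{25200}\eps^3+\frac{337693}{33600}\eps^2u+\frac{221923}{4500}\eps u^2+\frac{354521}{6480}u^3\Big).
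\end{equation}
We have taken the four numbers in Eq.~\eqref{match} from the literature and have not recomputed them. The reduction shows that they determine all higher orders in $G$.

\section{3PN contribution to the time-asymmetric recoil}

We now expand the tail factors \eqref{phase} to second order. For the pair $(I_3,I_2)$, the product of the moduli times the sine of the phase difference is
\begin{equation}
(1+2\pi\cM\omega)\big(\tfrac75\cM\omega+\tfrac{2\pi}5\cM^2\omega^2\big)\simeq\tfrac75\cM\omega\big(1+\tfrac{16\pi}7\cM\omega\big).
\end{equation}
For $(I_2,J_2)$ it is $\frac12\cM\omega(1+2\pi\cM\omega)$. Hence $P_x^{\rm 3PN}$ is obtained by weighting the Newtonian spectra of $T_1$ and $T_2$ with $\frac{16\pi}7|\omega|$ and $2\pi|\omega|$, respectively.

Rescale the Kepler orbit to unit semimajor axis, so that
\begin{equation}
X\equiv re^{i\phi}=e-\cosh v+iy\sinh v,\qquad t=e\sinh v-v,\qquad \xi=\omega/\pinf^3 .
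\end{equation}
Let ${\sf K}=2e^{\pi\xi/2}K_{i\xi}(\xi e)$, ${\sf K}'=2e^{\pi\xi/2}K'_{i\xi}(\xi e)$ and $k={\sf K}/e$. The integrals $\langle g\rangle=\int g\,e^{i\xi t}dv$ obey $\langle1\rangle={\sf K}$, $\langle\sinh v\rangle=-i{\sf K}'$ and $\langle rg\rangle=(i/\xi)\langle dg/dv\rangle$. These relations give the Fourier transforms
\begin{align}
\hat X&=-\frac{{\sf K}'+yk}\xi,\qquad \hat I_{20}=-\frac{2ek}{\xi^2},\qquad \hat I_{31}=\frac{5y\xi-6}{\xi^2}\hat X,\nonumber\\
\hat I_{22}&=-\frac2{e\xi^2}\Big[2y(y\xi-1){\sf K}'+(2y^3\xi+1-z)k\Big],\nonumber\\
\hat I_{33}&=-\frac3{e^2\xi^3}\Big[\big(4z^2\xi^2+y(5-7z)\xi+6z-2\big){\sf K}'+\big(4yz^2\xi^2+z(7-5z)\xi+2y(z-3)\big)k\Big].
\end{align}
Their values at frequency $-\xi$ follow by $y\to-y$. With $J_{21}=yX$, Parseval's theorem yields
\begin{eqnarray}\label{spec}
P_x^{\rm 3PN}&=&-\frac{16\Delta\nu^2\pinf^{14}}{1575\,e^3}\int_0^\infty\!d\xi\,\Big\{\big[120z^3\xi^7+z(403z-197)\xi^5\big]{\sf K}'^2\nonumber\\
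&&+\big[120z^4\xi^7+z(163z^2-317z+120)\xi^5\big]k^2\nonumber\\
&&+\big[z^2(370-590z)\xi^6-48(1-6z+3z^2)\xi^4\big]{\sf K}'k\Big\}.
\end{eqnarray}

Let $\theta=e\,\partial_e$ and $W_s(e)=\int_0^\infty\xi^s{\sf K}^2d\xi$. We have ${\sf K}'k=\theta{\sf K}^2/(2\xi e^2)$ and, by Bessel's equation, $\xi^2e^2{\sf K}'^2=(\frac12\theta^2-\xi^2z){\sf K}^2$. The terms in $W_7$ then cancel, leaving
\begin{eqnarray}\label{3PN}
P_x^{\rm 3PN}&=&-\frac{16\Delta\nu^2\pinf^{14}}{1575\,e^5}\Big\{\big[60z^3\theta^2+z^2(185-295z)\theta+120z(1+z)(1-2z)\big]W_5\nonumber\\
&&\qquad\qquad+\big[\tfrac12z(403z-197)\theta^2-24(1-6z+3z^2)\theta\big]W_3\Big\}.
\end{eqnarray}

To evaluate $W_s$, insert $K_{i\xi}(\xi e)^2=\int_{-\infty}^\infty K_0(2\xi e\cosh\sigma)e^{2i\xi\sigma}d\sigma$ and expand $e^{(\pi+2i\sigma)\xi}$. For $e>\pi/2$ the result is absolutely convergent, and may be integrated term by term:
\begin{align}\label{W}
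W_s&=\sum_{n\ge0}\frac{w_{s,n}}{e^{\mu}},\qquad \mu=s+n+1,\nonumber\\
w_{s,n}&=\frac{\Gamma(\frac\mu2)^2}{n!}\int_{-\infty}^\infty\frac{(\pi+2i\sigma)^n}{\cosh^\mu\sigma}d\sigma
=\frac{2^{\mu-1}\Gamma(\frac\mu2)^2}{n!\,\Gamma(\mu)}\,\frac{\partial^n}{\partial x^n}\Big[e^{\pi x}\Gamma(\tfrac\mu2+ix)\Gamma(\tfrac\mu2-ix)\Big]_{x=0}.
\end{align}
The last bracket is a polynomial times $\pi x(1+\coth\pi x)$ for even $\mu$, or times $\pi(1+\tanh\pi x)$ for odd $\mu$. Every $w_{s,n}$ is therefore an explicit polynomial in $\pi$.

The series actually converges for all $e>1$. Shift the contour to ${\rm Im}\,\sigma=\frac\pi2-\delta$, where $|\pi+2i\sigma|\le2|\cosh\sigma|\,\delta/\sin\delta$. Stirling's formula then gives $|w_{s,n}|\le C_\delta(n+1)^s(\delta/\sin\delta)^n$ for arbitrarily small $\delta>0$. The integral $W_s$ is analytic near the ray $e>1$, because ${\sf K}$ decays exponentially in $\xi$ there. Equation \eqref{W} thus holds on the whole ray.

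The terms $n=0,1,2$ reproduce the three 3PN coefficients of Refs.~\cite{BDG22,BG22}: $-\frac{196096}{945}$, $-\frac{20719\pi^3}{320}$ and $-\frac{9226496}{4725}-\frac{42739712\pi^2}{55125}$.

\section{Summary of results for the time-asymmetric recoil}

The recoil is given by Eq.~\eqref{total}. Its local part is Eq.~\eqref{normal}, with the polynomials \eqref{F0}, \eqref{F1}, \eqref{F2}, \eqref{F1nu} and the closed forms \eqref{id2}, \eqref{seeds}, \eqref{chi}. Its 3PN part is Eq.~\eqref{3PN}, with Eq.~\eqref{W}. None of these expressions is truncated in $G$.

For comparison with post-Minkowskian calculations, write $P_x^{\rm rad}=M\Delta\nu^2\sum_{n\ge4}P_{xn}/j^n$. The 3.5PN terms at $\nu=0$, which extend Table III of Ref.~\cite{BDG22}, are
\begin{align}\label{PM35}
P_{x4}^{\rm 3.5PN}&=-\frac{4046561\pi}{451584}\pinf^{11},& P_{x5}^{\rm 3.5PN}&=-\frac{14172784}{72765}\pinf^{10},\nonumber\\
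P_{x6}^{\rm 3.5PN}&=-\frac{2891743199\pi}{22579200}\pinf^9,& P_{x7}^{\rm 3.5PN}&=\frac{33314268952}{35083125}\pinf^8 .
\end{align}
The first two are implicit in the exact results \cite{Dlapa22,Driesse24}. We have made the comparison only for the first. The first order in $G$ beyond Ref.~\cite{BDG22}, including $P_x^{\rm nl}$, reads
\begin{eqnarray}
P_{x8}&=&-\frac{1529209\pi}{3200}\pinf^3+\pi\Big(\frac{2049517}{5600}+\frac{51468743}{21600}\nu\Big)\pinf^5
-\Big(\frac{169830067\pi^3}{40320}-\frac{2019575\pi^5}{6144}\Big)\pinf^6\nonumber\\
&&+\Big(\frac{6259939406503\pi}{2438553600}+\frac{4473\pi^3}{3200}+O(\nu)\Big)\pinf^7+\cdots .
\end{eqnarray}

\section{The individual impulses at all post-Minkowskian orders}\label{sec:imp}

We restore $G$ and $M$, and treat the bodies as point particles of constant mass. A quantity is called polynomial if each coefficient of its expansion in $G/b$, at fixed $\g$, is a polynomial in $m_1$ and $m_2$. Let $E$ and $P_{\rm c.m.}$ be the incoming center-of-mass energy and momentum. Let $Q(\g,b)=2P_{\rm c.m.}\sin(\chi_{\rm cons}/2)$ be the conservative momentum transfer.

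We use the same facts as Secs.~X--XII of Ref.~\cite{BDG22}:
\begin{enumerate}
\item[(i)] $\Delta p_a/(m_1m_2)$ and $P^{\rm rad}/(m_1m_2)^2$ are polynomial and covariant under $1\leftrightarrow2$. Moreover $\Delta p_1+\Delta p_2=-P^{\rm rad}$, and the outgoing momenta are on shell.
\item[(ii)] $Q$ and $J^{\rm rad}/J+E^{\rm rad}/E$ are each $m_1m_2$ times a symmetric polynomial quantity. The second statement is the $\nu$ rule for $h^nJ_n+h^{n-1}\nu E_n$, where $h=E/M$.
\item[(iii)] The linear-response formula \cite{BD12,BDG21} gives $\Delta p_1$ correctly up to terms $O(m_1^3)$.
\end{enumerate}

\subsection{Polynomial form of the linear response}

The direction of closest approach is
\begin{equation}
e_x=\Big(1-\frac{Q^2E^2}{4m_1^2m_2^2\pinf^2}\Big)^{1/2}\hat b_{12}+\frac{Q}{2m_1m_2\pinf^2}\big[(m_2+\g m_1)u_{1-}-(m_1+\g m_2)u_{2-}\big].
\end{equation}
By (ii) it is polynomial, and it is odd under exchange. Hence $P_x^{\rm rad}=e_x\cdot P^{\rm rad}$ is polynomial, odd, and divisible by $m_2-m_1$.

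Let $\delta$ denote the linear variation induced by $\delta E=-E^{\rm rad}$ and $\delta J=-J^{\rm rad}$. From $E^2=m_1^2+m_2^2+2\g m_1m_2$ and $EJ=m_1m_2\pinf b$ we get
\begin{equation}
\delta\g=-\frac{EE^{\rm rad}}{m_1m_2},\qquad \frac{\delta b}{b}=-\Big(\frac{J^{\rm rad}}J+\frac{E^{\rm rad}}E\Big)-\frac{\g\,\delta\g}{\pinf^2}.
\end{equation}
Here $EE^{\rm rad}=-(m_1u_{1-}+m_2u_{2-})\cdot P^{\rm rad}$. By (i) and (ii), both variations are symmetric and polynomial. So is $\delta Q=\delta\g\,\partial_\g Q+\delta b\,\partial_bQ$.

In linear response the relative momentum changes in length by $\delta P_{\rm c.m.}$, and in direction by $\frac12\delta\chi_{\rm cons}$. The resulting change of $e_x\cdot\Delta p_1$ is
\begin{equation}
-\delta P_{\rm c.m.}\sin\frac{\chi_{\rm cons}}2-\frac12P_{\rm c.m.}\cos\frac{\chi_{\rm cons}}2\,\delta\chi_{\rm cons}=-\frac12\delta Q .
\end{equation}
The recoil adds $-(E_1/E)P_x^{\rm rad}$, which is $O(m_1^3)$.

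\subsection{General solution of the constraints}

Consider the polynomial quantity
\begin{equation}
{\mathcal R}=e_x\cdot\Delta p_1+Q+\frac12\delta Q-\frac{m_1}{m_2-m_1}P_x^{\rm rad}.
\end{equation}
Under exchange its first term becomes $-e_x\cdot\Delta p_2=e_x\cdot\Delta p_1+P_x^{\rm rad}$, and its last term becomes $-m_2P_x^{\rm rad}/(m_2-m_1)$. The two changes cancel, so ${\mathcal R}$ is symmetric. By (iii), ${\mathcal R}=O(m_1^3)$. It is therefore divisible by $m_1^3m_2^3$, and to all orders in $G$
\begin{equation}\label{imp}
e_x\cdot\Delta p_1=-Q-\frac12\delta Q+\frac{m_1}{m_2-m_1}P_x^{\rm rad}+m_1^3m_2^3\,S ,
\end{equation}
with $S$ symmetric and polynomial.

The two remaining components follow from the mass-shell conditions:
\begin{equation}\label{shell}
u_{1-}\cdot\Delta p_1=-\frac{(\Delta p_1)^2}{2m_1},\qquad u_{2-}\cdot\Delta p_1=-u_{2-}\cdot P^{\rm rad}+\frac{(\Delta p_1+P^{\rm rad})^2}{2m_2}.
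\end{equation}
Because $e_x=\hat b_{12}+O(G)$, Eqs.~\eqref{imp} and \eqref{shell} can be solved iteratively in $G$, and the solution is unique. It is polynomial, since the squares contain $m_1^2m_2^2$. By uniqueness it is exchange covariant for every symmetric $S$. Changing $S$ alters $\Delta p_1$ only at $O(m_1^3)$. Thus (i)--(iii) impose no further condition on $S$.

At order $G^n$, $S$ is a symmetric polynomial of degree $n-5$. For $n\ge4$ it therefore contains exactly $[(n-3)/2]$ functions of $\g$. At order $G^4$ it vanishes, and at order $G^5$ it is the function $f_b^{G^5}$ of Ref.~\cite{BDG22}. At these two orders Eq.~\eqref{imp} agrees with Refs.~\cite{BDG22,BD25}, the second of which noticed that the remainder lies along $e_x$.

At order $G^6$ a single function is still the only freedom, $S=(G/b)^6Mf^{G^6}(\g)$. The conservativelike term is
\begin{equation}
\frac{m_1}{m_2-m_1}P_x^{\rm rad}\Big|_{G^6}=\frac{G^6}{b^6}m_1^3m_2^2\big[M^2q_0(\g)+m_1m_2\,q_1(\g)\big],
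\end{equation}
where $q_0+\nu q_1=h^6P_{x6}/\pinf^6$. Combining Ref.~\cite{BDG22} with Eq.~\eqref{PM35} gives
\begin{align}
q_0&=\pi\Big[-\frac{267583}{2400\,\pinf}+\frac{12566143}{67200}\pinf-\frac{20719\pi^2}{320}\pinf^2-\frac{2891743199}{22579200}\pinf^3+\cdots\Big],\nonumber\\
q_1&=\frac{2017\pi}{144}\pinf+O(\pinf^3).
\end{align}

\section{Concluding remarks}

We have obtained the time-asymmetric recoil to all orders in $G$, through 3PN for any mass ratio and through 3.5PN at leading order in $\nu$. Through Eq.~\eqref{imp}, it gives the conservativelike radiative term of the impulses at every post-Minkowskian order, up to the symmetric remainder $S$. These results provide tests for calculations at order $G^6$ and beyond.

Three things are not determined here. The first is the $\nu$ dependence at 3.5PN, which requires the next-to-leading radiation-reaction and nonlinear terms. The second is the all-order form of the tails in $E^{\rm rad}$ and $P_y^{\rm rad}$, which are nonlocal already at 1.5PN. The third is $S$, which depends on how the conservative dynamics is defined beyond first order in the self-force.

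\appendix
\section{Azimuthal decomposition of the multipole contractions}\label{app}

For vectors ${\bf a}$ and ${\bf b}$ at relative angle $\vartheta$, one has $a^{\langle L\rangle}b^{\langle L\rangle}=n_la^lb^lP_l(\cos\vartheta)$, with $n_l=l!/(2l-1)!!$. Moreover,
\begin{equation}
P_l=\sum_kg_kg_{l-k}e^{i(l-2k)\vartheta},\quad P'_{l+1}=\sum_kh_kh_{l-k}e^{i(l-2k)\vartheta},\quad g_k=\frac{(2k-1)!!}{(2k)!!},\quad h_k=\frac{(2k+1)!!}{(2k)!!}.
\end{equation}
A free index is produced by differentiating with respect to ${\bf b}$. The $\epsilon$ contraction is produced by an infinitesimal rotation of ${\bf a}$. The structure of a current moment is $(j/l)\,\partial a^{\langle L\rangle}/\partial a_z$ at $a_z=0$.

Write the free index as $+\equiv x+iy$, and set $X_{l,-m}=X_{lm}^*$. These operations give
\begin{align}
I_{+L}I_L&=\frac{2n_{l+1}}{l+1}\sum_{k=0}^l(l+1-k)\,g_kg_{l+1-k}\,I_{l+1,l+1-2k}\,I_{l,2k-l},\nonumber\\
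J_{+L}J_L&=\frac{2n_{l+1}}{l(l+1)^2}\sum_{k=0}^{l-1}(l-k)\,h_kh_{l-k}\,J_{l+1,l-2k}\,J_{l,2k+1-l},\nonumber\\
\epsilon_{+ab}I_{aL-1}J_{bL-1}&=-\frac{i\,n_l}{l^2}\sum_{k=0}^{l-1}h_kh_{l-1-k}\,I_{l,l-2k}\,J_{l,2k+1-l}.
\end{align}
Each side is bilinear, so time derivatives may be applied to the two factors separately. Inserting these identities in Eq.~\eqref{loc} and taking the real part gives Eqs.~\eqref{T}.

\end{document}
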